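# Truncated Jacobi-symbol determinants beyond elliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Yan proved most of Z.-W. Sun's conjectures on the truncated determinants $\{c,d\}_n$. We prove Sun's conjecture that $\varphi(n)/2$ divides $\{3,2\}_n$ for $n\equiv3\pmod4$, with square quotient for $n\equiv3\pmod8$. We give an exact formula for $\{c,d\}_n$ at all composite moduli and extend the Li–Yan theorem from 9 to 44 elliptic families. We also prove a criterion in terms of curves of arbitrarily large genus. It yields a new family coming from a simple abelian surface: $\{44,486\}_n=0$ whenever $n$ has a prime factor $p\equiv11,21\pmod{40}$.

## 1. Known results and new results

Throughout, $n>3$ is odd, $c,d\in\mathbb Z$, $q(X)=X^2+cX+d$, $\Delta=c^2-4d$, and
$$\{c,d\}_n=\det\left[\left(\frac{j^2+cjk+dk^2}{n}\right)\right]_{2\le j,k\le n-2}.$$

### Previous work

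Sun [S1, S2] introduced these determinants. The untruncated versions were studied by Krachun, Petrov, Sun and Vsemirnov [KPSV], and by Wu [W].

The best previous result I know for $\{c,d\}_n$ is the main theorem of Li and Yan [LY, Theorem 1.1]. It has two kinds of statements.

* Parts (a)–(d) and (f)–(h) concern the ten pairs
$$(3,2),\ (2,2),\ (4,2),\ (8,8),\ (3,3),\ (42,-7),\ (21,112),\ (5,5),\ (10,9),\ (8,18),$$
which give nine values of $c^2/d$. They prove vanishing, or divisibility by $p$ or $p^2$, for moduli in certain residue classes. Vanishing is asserted only at primes for $(2,2)$, and only at sums of two squares for the last three pairs.
* Part (e) gives, for composite $n$, the divisibilities $n^2\mid\{2,3\}_n$ and $n\mid\{6,15\}_n$, with related statements for primes.

The closing remark of [LY] states three more elliptic families without proof. It also suggests that curves of higher genus should appear if $q$ is replaced by a polynomial of higher degree. We show that they already appear for quadratic $q$.

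### New results

The first theorem proves a conjecture of Sun that is not treated in [LY]. It is [S2, Conjecture 1(ii)]; compare [S1, Conjecture 5.1].

**Theorem 1.** *If $n\equiv3\pmod4$, then $\varphi(n)/2$ divides $\{3,2\}_n$. If $n\equiv3\pmod8$, the quotient is a square.*

*More generally, let $p>3$ be a prime with $p\equiv3\pmod4$, $p\nmid d$ and $\sum_{x\bmod p}\left(\frac{xq(x)}p\right)=0$. Then $(p-1)/2$ divides $\{c,d\}_p$, and the quotient is a square if $\left(\frac dp\right)=-1$.*

For an odd prime $p$ and a complex character $\chi$ of $\mathbb F_p^\times$, put
$$\lambda_\chi=\sum_{x\in\mathbb F_p^\times}\left(\frac{q(x)}p\right)\bar\chi(x).$$
Define
$$D_p=\prod_{\chi\ne1}\lambda_\chi,\qquad \alpha_p=\sum_{\chi\ne1}\ \prod_{\psi\ne1,\chi}\lambda_\psi,\qquad \beta_p=\sum_{\chi\ne1}\chi(-1)\prod_{\psi\ne1,\chi}\lambda_\psi,\qquad L_p=-\lambda_1 .$$
These four numbers are Galois-invariant algebraic integers, so they lie in $\mathbb Z$. Let $D,\alpha,\beta,L$ be their respective products over the $\omega(n)$ primes dividing $n$.

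**Theorem 2.** *Let $n$ be composite. If $n$ is not squarefree or $\gcd(n,d)>1$, then $\{c,d\}_n=0$. Otherwise*
$$\{c,d\}_n=(-1)^{\omega(n)}(\alpha-\beta)\bigl(L(\alpha+\beta)-2D\bigr)\prod_{p\mid n}(p-1)^{n/p-3}D_p^{\,n/p-2}.\tag{1}$$
*In all cases $\{c,d\}_n$ is a multiple of $\prod_{p\mid n}D_p^{\,n/p-2}$. In particular, it vanishes if some $D_p$ does.*

For an odd prime $\ell$, let $T_\ell\in\mathbb Z[x]$ be the Dickson polynomial defined by $T_\ell(v+d/v)=v^\ell+(d/v)^\ell$. When $d\Delta\neq0$, consider the curve of genus $(\ell-1)/2$
$$C_\ell:\quad y^2=T_\ell(x)+c\,d^{(\ell-1)/2}.$$
These are the curves of Tautz, Top and Verberkmoes [TTV].

**Theorem 3.** *Let $p>\ell$ be a prime with $p\nmid d\Delta$. Then $C_\ell$ has good reduction at $p$, and the following hold.*

1. *If the reduction is not ordinary, then $p\mid\{c,d\}_p$.*
2. *If it has $p$-rank $0$ and $p\equiv1\pmod\ell$, then $\{c,d\}_p=D_p=0$.*
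3. *If it has $p$-rank $0$ and $p\equiv-1\pmod\ell$, then $p^{\ell-2}\mid\{c,d\}_p$.*

The cases $\ell=5$ and $\ell=3$ give the next theorem.

**Theorem 4.**

1. *$\{44,486\}_n=0$ whenever $n$ has a prime factor $p\equiv11,21\pmod{40}$, including when $n=p$.*
2. *For primes $p>5$, we have $p^3\mid\{44,486\}_p$ if $p\equiv9,39\pmod{40}$, and $p\mid\{44,486\}_p$ if $p\equiv\pm2\pmod5$. Together with part 1, this gives $p\mid\{44,486\}_p$ on a set of primes of density $3/4$.*
3. *For every pair $(c,d)$ with $d\Delta\ne0$, infinitely many primes $p$ divide $\{c,d\}_p$.*

For the elliptic families, put $J=4d/(4d-c^2)$. In the following table, an entry $J\,[k]$ attaches the field $K=\mathbb Q(\sqrt{-k})$ to $J$. Stars mark the nine entries occurring in [LY, Theorem 1.1].

| $m$ | $J\,[k]$ |
|---|---|
| 2 | $-8^*\,[1]$, $-\frac18\,[1]$, $-1^*\,[2]$, $4^*\,[3]$, $\frac14\,[3]$, $64^*\,[7]$, $\frac1{64}^*\,[7]$ |
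| 3 | $\frac2{27}\,[2]$, $\frac{27}2\,[3]$, $-\frac{16}9\,[3]$, $-80\,[3]$, $-3024\,[3]$, $2^*\,[6]$, $\frac{16}{27}\,[11]$, $\frac{125}4\,[15]$, $-\frac14\,[15]$, $-16\,[51]$, $-1024\,[123]$, $-250000\,[267]$ |
| 4 | $\frac{81}{32}\,[1]$, $-48\,[1]$, $-25920\,[1]$, $7^4\,[2]$, $-\frac9{16}^*\,[3]$, $-4^*\,[5]$, $9^*\,[6]$, $\frac{81}{256}\,[7]$, $-\frac{3969}{256}\,[7]$, $81\,[10]$, $-324\,[13]$, $99^2\,[22]$, $-882^2\,[37]$, $99^4\,[58]$ |
| 6 | $(\frac{11}2)^3\,[1]$, $(\frac53)^3\,[2]$, $\frac{125}4\,[3]$, $-\frac{64000}9\,[3]$, $-(\frac54)^3\,[7]$, $(\frac{85}4)^3\,[7]$, $-(\frac83)^3\,[11]$, $-8^3\,[19]$, $-80^3\,[43]$, $-440^3\,[67]$, $-53360^3\,[163]$ |

**Theorem 5.** *Suppose that $J$ occurs in row $m$ with field $K$. Let $p>3$ be a prime inert in $K$, with $p\nmid d\Delta$.*

1. *If $p\equiv1\pmod m$, then $\{c,d\}_n=0$ for every odd composite multiple $n$ of $p$. Also $\{c,d\}_p=0$, except possibly when $m=2$ and $p\equiv3\pmod4$. In that case Theorem 1 applies.*
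2. *If $p\not\equiv1\pmod m$, then $p\mid\{c,d\}_p$, and $p^{2n/p-4}\mid\{c,d\}_n$ for every odd composite multiple $n$ of $p$. If moreover $\lfloor p/m\rfloor$ is even and $\left(\frac dp\right)=-1$, then $p^2\mid\{c,d\}_p$.*

For Sun's own pairs this gives the following.

**Corollary 6.** (i) *For composite $n$, we have $\{c,d\}_n=0$ as soon as $n$ has one prime factor $p$ as in the table below. The number of odd $n\le x$ with $\{c,d\}_n\neq0$ is $O(x/(\log x)^\delta)$.*

| $(c,d)$ | $p$ | $\delta$ |
|---|---|---|
| $(3,2)$ | $3\bmod4$ | $1/2$ |
| $(4,2),(8,8)$ | $5,7\bmod8$ | $1/2$ |
| $(3,3)$ | $2\bmod3$ | $1/2$ |
| $(42,-7),(21,112)$ | $3,5,6\bmod7$ | $1/2$ |
| $(2,2)$ | $13,19\bmod24$ | $1/4$ |
| $(5,5)$ | $13,17\bmod20$ | $1/4$ |
| $(10,9)$ | $5\bmod12$ | $1/4$ |
| $(8,18)$ | $13,17\bmod24$ | $1/4$ |

(ii) *For composite $n$, both $\{2,3\}_n$ and $\{6,15\}_n$ are divisible by $\prod_{p\mid n}p^{2n/p-4}$ and by $n^{18}$.*

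Theorems 2 and 5 and Corollary 6 contain parts (a)–(d) and (f)–(h) of [LY, Theorem 1.1], and they sharpen the composite case of (e). The vanishing in Corollary 6(i) is not stated in [LY], but it can also be extracted from the lemmas there. I do not claim a classification of all zeros, and I do not settle the part of [S1, Conjecture 5.6(ii)] left open in [LY].

## 2. Prime moduli

Write $\kappa$ for the Legendre symbol modulo $p$, and put $f(x)=\kappa(q(x))$ and $h=(p-1)/2$. The matrix $M^\times=[f(j/k)]_{j,k\in\mathbb F_p^\times}$ satisfies $M^\times\chi=\lambda_\chi\chi$. Deleting the indices $\pm1$ gives the matrix of $\{c,d\}_p$. Hence a kernel vector of $M^\times$ that vanishes at $\pm1$ restricts to a kernel vector of the truncated matrix.

Write $q(X)^h=\sum_{s=0}^{p-1}a_sX^s$ in $\mathbb F_p[X]$, and let $P_s$ be the Legendre polynomial of degree $s$. Parts (i), (ii) and (v) of the next lemma follow [LY].

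**Lemma 7.** *Let $p>3$ and $p\nmid d$.*

(i) *$a_{p-1-s}=d^{s-h}a_s$, $a_0=\kappa(d)$ and $a_{p-1}=1$.*

(ii) *If $t\in\overline{\mathbb F}_p$ and $t^2=c^2/(4d)$, then $a_s=0$ if and only if $P_s(t)=0$.*

(iii) *If $k$ of the coefficients $a_s$ vanish, then $p^k\mid D_p$.*

(iv) *Let $m\ge2$ divide $p-1$. Suppose $a_{k(p-1)/m}=0$ for all $0<k<m$ coprime to $m$. Then $\lambda_\chi=0$ for all $\chi$ of order $m$, so $D_p=0$. If $m\ge3$, then also $\{c,d\}_p=0$.*

(v) *If $a_s=0$ for $k\ge1$ indices of the same parity, then $p^{k-1}\mid\{c,d\}_p$. If these indices are even and $\kappa(d)=-1$, then $p^k\mid\{c,d\}_p$.*

*Proof.* (i) Compare coefficients in the $h$-th power of $q(d/X)=dX^{-2}q(X)$. In particular, $a_s=0$ forces $1\le s\le p-2$.

(ii) For a suitable square root of $d$ and $z=X/\sqrt d$, we have $q(X)=d(1-2tz+z^2)$. In characteristic $p$,
$$(1-2tz+z^2)^h\equiv(1-2tz+z^2)^{-1/2}=\sum_sP_s(t)z^s\pmod{z^p}.$$

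(iii) Fix a prime $\mathfrak p$ of $\mathbb Z[\zeta_{p-1}]$ above $p$. Let $\xi$ be the character with $\xi(x)\equiv x\pmod{\mathfrak p}$. For $1\le s\le p-2$,
$$\lambda_{\xi^s}\equiv\sum_{x\ne0}q(x)^hx^{-s}=-a_s\pmod{\mathfrak p}.\tag{2}$$
Since $\mathfrak p$ is unramified, (iii) follows.

(iv) The $\lambda_\chi$ with $\chi$ of order $m$ are Galois conjugate. By (2), their product is an integer divisible by $p^{\varphi(m)}$. Its absolute value is at most $(p-1)^{\varphi(m)}$, so it is zero, and therefore all the conjugates are zero. If $m\ge3$, then $\chi-\bar\chi$ is a nonzero kernel vector that vanishes at $\pm1$.

(v) By (2), the $k$ functions $x^s$ are independent kernel vectors modulo $p$. If $\kappa(d)=-1$, the constant function is one more, because its eigenvalue is $-(a_0+a_{p-1})=0$. A combination of functions of one parity that vanishes at $1$ also vanishes at $-1$. So the truncated matrix has nullity at least $k-1$, respectively $k$, modulo $p$. Now use the Smith normal form. ∎

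## 3. Proof of Theorem 2

Let $M_n$ be the matrix of Jacobi symbols indexed by all of $\mathbb Z/n\mathbb Z$. If $n$ is not squarefree, then $M_n$ has at most $n/3<n-3$ distinct rows, as observed in [LY]. If a prime $p$ divides both $n$ and $d$, then the row $j=p$ is zero. In both cases $\{c,d\}_n=0$.

Now let $n$ be squarefree and coprime to $d$. By the Chinese remainder theorem, $M_n=\bigotimes_{p\mid n}M_p$. Put $\varepsilon_p=\left(\frac dp\right)$ and $\varepsilon=\prod_{p\mid n}\varepsilon_p$. For $j,k\ne0$, the entries of $M_p$ at $(0,0)$, $(j,0)$, $(0,k)$, $(j,k)$ are $0$, $1$, $\varepsilon_p$, $f(j/k)$.

Regard the values $f(x)$, for each $p$, as independent variables. Since $n/p\ge3$, both sides of (1) are polynomials in them. We may therefore assume that every $\lambda_\chi$ is nonzero.

Let $e_0$ and $\mathbf 1$ be the indicator functions of $\{0\}$ and $\mathbb F_p^\times$, and put $\chi(0)=0$. Then
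$$M_pe_0=\mathbf 1,\qquad M_p\mathbf 1=\varepsilon_p(p-1)e_0+\lambda_1\mathbf 1,\qquad M_p\chi=\lambda_\chi\chi\quad(\chi\ne1).$$
So $\det M_p=-\varepsilon_p(p-1)D_p$. Since each $n/p$ is odd,
$$\det M_n=(-1)^{\omega(n)}\varepsilon\prod_{p\mid n}\bigl((p-1)D_p\bigr)^{n/p}.\tag{3}$$

For $k\neq0$, the indicator function of $\{k\}$ is $e_k=\frac1{p-1}\sum_\chi\bar\chi(k)\chi$. Hence
$$(p-1)M_p^{-1}e_0=\varepsilon_p(\mathbf 1+L_pe_0),\qquad (p-1)M_p^{-1}e_k=e_0+\sum_{\chi\ne1}\frac{\bar\chi(k)}{\lambda_\chi}\chi .$$
We have $M_n^{-1}=\bigotimes M_p^{-1}$, so its submatrix on the indices $0,1,-1$ is
$$\frac1{\varphi(n)}\begin{pmatrix}\varepsilon L&1&1\\ \varepsilon&\alpha/D&\beta/D\\ \varepsilon&\beta/D&\alpha/D\end{pmatrix}.$$
The determinant of this submatrix is
$$\frac{\varepsilon(\alpha-\beta)\bigl(L(\alpha+\beta)-2D\bigr)}{\varphi(n)^3D^2}.\tag{4}$$
By Jacobi's complementary minor identity, $\{c,d\}_n$ is the product of (3) and (4). This is (1). ∎

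## 4. Proof of Theorem 1

Let $Q$ be a cyclic group of odd order $N\geq3$. For $G:Q\to\mathbb Z$ with $\sum_xG(x)=0$, put
$$\mu(G)=\det[G(j/k)]_{j,k\in Q\setminus\{1\}}.$$
The first half of the next lemma uses the argument known for spanning trees of circulant graphs [MM].

**Lemma 8.** *Let $e\in Q$. If $G(e^2/x)=G(x)$ for all $x$, then $\mu(G)$ is $N$ times the square of an integer. If $G(e^2/x)=-G(x)$ for all $x$, then $\mu(G)$ is the square of an integer.*

*Proof.* The $N$ principal minors of order $N-1$ of the circulant $[G(j/k)]_{j,k\in Q}$ are all equal. The eigenvalue at the trivial character is $0$. Hence
$$N\mu(G)=\prod_{\psi\ne1}\sum_xG(x)\psi(x).$$
Since $N$ is odd, $\prod_\psi\psi(e)=1$. So replacing $G(x)$ by $G(ex)$ does not change $\mu(G)$, and we may assume $e=1$.

In the second case the matrix is now skew-symmetric of even order. Its determinant is the square of its Pfaffian.

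In the first case, let $\gamma$ generate $Q$. Since $G$ is symmetric with sum zero, the eigenvalues are the values at the $N$-th roots of unity of
$$\sum_{k=1}^{(N-1)/2}G(\gamma^k)(Z^k+Z^{-k}-2)=(1-Z)(1-Z^{-1})\,R(Z+Z^{-1}),$$
where $R\in\mathbb Z[X]$. We have $\prod_{k=1}^{N-1}(1-\zeta_N^k)=N$. Therefore
$$\mu(G)=N\Bigl(\prod_{k=1}^{(N-1)/2}R(\zeta_N^k+\zeta_N^{-k})\Bigr)^2 .$$
The product in brackets is a Galois-invariant algebraic integer, so it lies in $\mathbb Z$. ∎

Let $p$ be as in Theorem 1, and let $Q$ be the group of nonzero squares modulo $p$. Its order $N=(p-1)/2$ is odd, and $\mathbb F_p^\times=Q\sqcup(-Q)$. With respect to this partition, the truncated matrix has the form $\begin{pmatrix}A&B\\B&A\end{pmatrix}$. Putting $f^\pm(x)=f(x)\pm f(-x)$, we get
$$\{c,d\}_p=\det[f^+(j/k)]\cdot\det[f^-(j/k)],\qquad j,k\in Q\setminus\{1\}.$$

Let $\varepsilon=\kappa(d)$. Then $\varepsilon d\in Q$, so $\varepsilon d=e^2$ for some $e\in Q$. From $f(d/x)=\varepsilon f(x)$ we obtain $f(e^2/x)=\varepsilon f(\varepsilon x)$. Hence
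$$f^-(e^2/x)=f^-(x),\qquad f^+(e^2/x)=\varepsilon f^+(x).$$

By hypothesis, $\sum_{x\in Q}f^-(x)=\sum_{x\neq0}\kappa(x)f(x)=0$. By Lemma 8, the second determinant is $N$ times a square. If $\varepsilon=-1$, then $f^+$ has sum zero by antisymmetry, and the first determinant is a square. This proves the general statement.

Now take $(c,d)=(3,2)$. The polynomial $xq(x)=(x+1)^3-(x+1)$ is odd in $x+1$. So $\lambda_\kappa=0$, and hence $D_p=0$, for every prime $p\equiv3\pmod4$.

A composite $n\equiv3\pmod4$ has such a prime factor, so $\{3,2\}_n=0$ by Theorem 2, and both assertions hold. If $n=p$ is prime, the general statement applies, and $\kappa(2)=-1$ when $p\equiv3\pmod8$. ∎

## 5. Curves of higher genus

### Proof of Theorem 3

Put $g=(\ell-1)/2$, work over $\overline{\mathbb F}_p$, and substitute $x=v+d/v$.

*Good reduction.* Differentiating the definition of $T_\ell$ gives
$$(v-d/v)\,T_\ell'(x)=\ell\bigl(v^\ell-(d/v)^\ell\bigr).$$
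So $T_\ell'(x)=0$ implies $T_\ell(x)^2=4d^\ell$. A multiple root of $T_\ell+cd^g$ would therefore give $d^{\ell-1}\Delta=0$, which is excluded.

*The Cartier operator.* Adjoining $v$ gives a separable extension of the function field of $C_\ell$. In it, $y^2=d^{2g}v^{-\ell}q(v^\ell/d^g)$. Hence
$$y^{p-1}=\sum_{s=0}^{p-1}b_sv^{\ell(s-h)},\qquad b_s=d^{\,g(p-1-s)}a_s\in\mathbb F_p.\tag{5}$$

For $0<|i|\le g$, put $\eta_i=v^i\,\mathrm dv/(vy)$. These differentials are linearly independent. For $1\le i\le g$, put
$$\Omega_i=\eta_i-d^i\eta_{-i}=\frac{v^i-(d/v)^i}{v-d/v}\cdot\frac{\mathrm dx}y .$$
The first fraction on the right is a monic polynomial in $x$ of degree $i-1$. So the $\Omega_i$ form a basis of the holomorphic differentials of $C_\ell$.

We use the following standard properties of the Cartier operator $\mathcal C$ (see [Se]).

* It is additive, compatible with separable extensions, and preserves holomorphic differentials.
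* It satisfies $\mathcal C(z^p\eta)=z\,\mathcal C(\eta)$.
* It sends $v^k\,\mathrm dv/v$ to $v^{k/p}\,\mathrm dv/v$ if $p\mid k$, and to $0$ otherwise.
* On holomorphic differentials, it is bijective exactly when the curve is ordinary, and nilpotent exactly when the $p$-rank is $0$.

For each $i$ with $0<|i|\le g$, there is a unique $s(i)\in[0,p-1]$ such that
$$i+\ell\,(s(i)-h)=p\,i'\quad\text{for some integer }i'.\tag{6}$$
The left side has absolute value at most $g+\ell h<\ell p/2$ and is not divisible by $\ell$. Hence $0<|i'|\le g$. Also $s(-i)=p-1-s(i)$, and $s(i)\ne h$ because $p\nmid i$.

Writing $1/y=y^{-p}y^{p-1}$ and using (5), we get $\mathcal C\eta_i=b_{s(i)}\eta_{i'}$. Thus
$$\mathcal C\Omega_i=b_{s(i)}\eta_{i'}-d^i\,b_{p-1-s(i)}\,\eta_{-i'} .$$
This differential is a combination of the $\Omega_j$, so it is a multiple of $\Omega_{|i'|}$. By Lemma 7(i),
$$\mathcal C\Omega_i=\gamma_i\Omega_{|i'|},\qquad \gamma_i=0\iff a_{s(i)}=0\iff a_{s(-i)}=0.\tag{7}$$
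Since $pi'\equiv i\pmod\ell$, the map $i\mapsto|i'|$ permutes $\{1,\dots,g\}$.

*Part 1.* If the curve is not ordinary, then some $\gamma_i$ is zero. The indices $s(i)$ and $p-1-s(i)$ are distinct and have the same parity. Lemma 7(v) gives $p\mid\{c,d\}_p$.

*Parts 2 and 3.* If $p\equiv\pm1\pmod\ell$, then $i'=\pm i$, so $\mathcal C$ acts diagonally. Nilpotence forces every $\gamma_i$ to vanish. Hence $a_{s(i)}=0$ for all $0<|i|\le g$.

If $p\equiv1\pmod\ell$, then (6) gives $s(i)=(\ell+2i)\frac{p-1}{2\ell}$. The numbers $\ell+2i$ run over all integers in $(0,2\ell)$ coprime to $2\ell$. Apply Lemma 7(iv) with $m=2\ell$.

If $p\equiv-1\pmod\ell$, then $s(i)=h-i\frac{p+1}\ell$. Since $(p+1)/\ell$ is even, these are $\ell-1$ distinct indices of the same parity. Apply Lemma 7(v). ∎

### Proof of Theorem 4

For parts 1 and 2 we use two published results.

* **Van Wamelen** [vW1, vW2]. Over $\overline{\mathbb Q}$, the Jacobian of $y^2=4x^5-30x^3+45x-22$ has complex multiplication by the cyclic quartic field $K=\mathbb Q\bigl(\sqrt{-5+\sqrt5}\bigr)$.
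* **Shimura–Taniyama** (see [G, Theorem 1] for cyclic quartic fields). Suppose an abelian variety has complex multiplication by $K$ and good reduction at a place above $p$. If complex conjugation fixes every prime of $K$ above $p$, then the reduction is supersingular, and so has $p$-rank $0$.

Take $(c,d)=(44,486)$, so that $\Delta=-8$ and $d=2\cdot3^5$. The curve $C_5$ is
$$y^2=x^5-5dx^3+5d^2x+cd^2.$$
Substituting $x=-18X$ turns the right side into
$$(-18)^5\left(X^5-\tfrac{15}2X^3+\tfrac{45}4X-\tfrac{11}2\right).$$
So $C_5$ is isomorphic over $\overline{\mathbb Q}$ to van Wamelen's curve.

The field $K$ is generated by $\theta=\sqrt2\,(\zeta_5^2-\zeta_5^{-2})$, since $\theta^2=-5+\sqrt5$. Complex conjugation sends $\theta$ to $-\theta$. Let $\sigma_p$ be the Frobenius element at a prime $p>5$.

* If $p\equiv\pm1\pmod5$, then $\sigma_p\theta=\pm\left(\frac2p\right)\theta$. This equals $-\theta$ exactly when $p\equiv11,21,9,39\pmod{40}$.
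* If $p\equiv\pm2\pmod5$, then $\sigma_p^2\theta=-\theta$.

So for all the primes listed in parts 1 and 2, complex conjugation lies in the decomposition group, and $C_5$ has $p$-rank $0$. Theorem 3 gives the assertions for prime moduli. Theorem 2 extends the vanishing to composite multiples.

For part 3, note that $C_3:y^2=x^3-3dx+cd$ is an elliptic curve over $\mathbb Q$. By Elkies' theorem [E], it has infinitely many supersingular primes. Apply part 1 of Theorem 3. (Wu [W] applied Elkies' theorem to a different curve to treat the untruncated determinant.) ∎

The pair $(44,486)$ has $J=243$, which is not among the elliptic values in the table.

## 6. The elliptic families

Consider the following curves.

| $m$ | $E_m(u)$ | $j$-invariant |
|---|---|---|
| 2 | $y^2=x(x-1)(x-u)$ | $256(1-u+u^2)^3/(u^2(1-u)^2)$ |
| 3 | $y^2=x^3+(3x+u)^2/4$ | $27(9-8u)^3/(u^3(1-u))$ |
| 4 | $y^2=x(x^2+2x+u)$ | $64(4-3u)^3/(u^2(1-u))$ |
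| 6 | $y^2=x^3+3x^2-4u$ | $432/(u(1-u))$ |

They are smooth whenever $6u(1-u)\ne0$. The next lemma is a known relation between Legendre polynomials and Hasse invariants. Versions due to Z.-H. Sun are used in [LY]. We include a short proof.

**Lemma 9.** *Let $p>3$, $u\in\overline{\mathbb F}_p\setminus\{0,1\}$ and $r=\lfloor p/m\rfloor$. Then $E_m(u)$ is supersingular if and only if $P_r(1-2u)=0$.*

*Proof.* A curve $y^2=F(x)$ with $F$ cubic is supersingular exactly when the coefficient of $x^{p-1}$ in $F^h$ vanishes. By the multinomial theorem, this coefficient is $\sum_{k=0}^rH_ku^k$. For $m=2,3,4,6$ respectively, $H_k$ equals
$$(-1)^h\binom hk^2,\quad \binom hk\binom{2h-2k}k4^{k-h}3^{2h-3k},\quad \binom h{2k}\binom{2k}k2^{h-2k},\quad \binom h{3k}\binom{3k}k3^{h-3k}(-4)^k .$$
Modulo $p$ we have $\binom hl\equiv\binom{2l}l(-4)^{-l}$ and $\binom{2h-2k}k\equiv(-1)^k\binom{3k}k$. So $H_k/H_0$ is congruent to
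$$\frac{\binom{2k}k^2}{16^k},\qquad\frac{\binom{2k}k\binom{3k}k}{27^k},\qquad\frac{\binom{4k}{2k}\binom{2k}k}{64^k},\qquad\frac{\binom{6k}{3k}\binom{3k}k}{432^k}.$$
In each case this is $(\frac1m)_k(1-\frac1m)_k/k!^2$.

Since $p\equiv\pm1\pmod m$, we have $\{-r,r+1\}\equiv\{\frac1m,1-\frac1m\}\pmod p$. The lemma now follows from
$$P_r(1-2u)=\sum_{k=0}^r\frac{(-r)_k(r+1)_k}{k!^2}u^k.\qquad∎$$

### Proof of Theorem 5

*Step 1. For each table entry there is $u\in\overline{\mathbb Q}$ with $4u(1-u)=1/J$ such that $E_m(u)$ has complex multiplication by an order of $K$.*

For $m=2$, the $j$-invariant is $64(4J-1)^3/J$. The seven entries give $66^3$, $1728$, $8000$, $54000$, $0$, $255^3$ and $-3375$. These are the classical singular moduli for the stated fields.

For the other rows we use the values tabulated by Cohen and Guillera [CG, §3, entries 1–32 and 37–41]. Their levels $1,2,3$ correspond to $m=6,4,3$. For each entry they give $\tau\in K$ in the upper half-plane such that, respectively,
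$$J=\frac{j(\tau)}{1728},\qquad J=\frac{(w_2+64)^2}{256w_2},\qquad J=\frac{(w_3+27)^2}{108w_3}.$$
Here we have written their Hauptmoduln in terms of the eta quotients $w_2=(\eta(\tau)/\eta(2\tau))^{24}$ and $w_3=(\eta(\tau)/\eta(3\tau))^{12}$.

For $m=6$, take either root $u$. For $m=4$, take $u=w_2/(w_2+64)$. For $m=3$, take $u=w_3/(w_3+27)$. Then $4u(1-u)=1/J$, and the classical identities
$$j(\tau)=\frac{(w_2+256)^3}{w_2^2}=\frac{(w_3+27)(w_3+243)^3}{w_3^3}$$
show that $j(E_m(u))=j(\tau)$.

*Step 2. With $r=\lfloor p/m\rfloor$, we have $a_r=a_{p-1-r}=0$.*

Since $J=-4d/\Delta$ is a $p$-adic unit, $u$ and $1-u$ are units at every place above $p$. So $E_m(u)$ has good reduction there. As $p$ is inert in $K$, the reduction is supersingular by Deuring's theorem [La, Ch. 13, §4, Theorem 12]. Finally, $(1-2u)^2=1-1/J=c^2/(4d)$. Lemma 9 and Lemma 7(i), (ii) give the claim.

*Step 3. Conclusion.*

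If $p\not\equiv1\pmod m$, then $m\geq3$, so $r$ and $p-1-r$ are distinct and have the same parity. Part 2 follows from Lemma 7(iii), (v) and Theorem 2.

If $p\equiv1\pmod m$, then Lemma 7(iv) applies, because the only units modulo $m$ are $\pm1$. It gives $D_p=0$, so Theorem 2 handles composite multiples of $p$. For $m\ge3$ it also gives $\{c,d\}_p=0$.

It remains to treat $m=2$, where $\lambda_\kappa=0$. For $p\equiv3\pmod4$, this is the hypothesis of Theorem 1.

For $p\equiv1\pmod4$, the curve $y^2=xq(x)$ has $p+1\equiv2\pmod4$ points over $\mathbb F_p$. So does the isogenous curve $y^2=x((x-c)^2-4d)$. If $d$ were a square modulo $p$, the latter would have full rational $2$-torsion, which is impossible. Hence $\kappa(d)=-1$, and $\lambda_1=-1-\kappa(d)=0$. Then $\kappa-1$ is a nonzero kernel vector of $M^\times$ that vanishes at $\pm1$, so $\{c,d\}_p=0$. ∎

### Proof of Corollary 6

(i) The ten pairs give the starred entries of the table. Each listed prime $p>3$ is inert in $K$, is congruent to $1$ modulo $m$, and does not divide $d\Delta$. So part 1 of Theorem 5 applies.

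The prime $3$ is listed only for $(3,2)$, $(42,-7)$ and $(21,112)$. In these cases $3\mid c$, so $D_3=f(1)-f(-1)=0$, and Theorem 2 applies.

The listed primes have density $\delta$. By the standard upper-bound sieve, only $O(x/(\log x)^\delta)$ integers up to $x$ have no such prime factor. Prime values of $n$ contribute $O(x/\log x)$.

(ii) For $(2,3)$ we have $t^2=1/3$, so $P_2(t)=0$. For $(6,15)$ we have $t^2=3/5$, so $P_3(t)=0$. By Lemma 7(i), (ii), for $p>3$ with $p\nmid d$ we get $a_2=a_{p-3}=0$ in the first case and $a_3=a_{p-4}=0$ in the second.

Lemma 7(iv) now gives $D_5=D_7=0$ for $(2,3)$, taking $m=2$ and $m=3$. It gives $D_7=0$ for $(6,15)$, taking $m=2$. The remaining odd primes below $11$ divide $d$.

So by Theorem 2, each determinant is zero unless $n$ is squarefree with all prime factors at least $11$. In that case $p^2\mid D_p$ for every $p\mid n$, by Lemma 7(iii). Theorem 2 gives the factor $p^{2n/p-4}$, and $2n/p-4\ge18$. ∎
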